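\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{On prime distances in colourings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a colouring of the plane with no two points of the same colour at a prime distance $p\leq n$ uses at least $n^{3/4-o(1)}$ colours, while $O(n)$ colours suffice. This is a polynomial form of a theorem of Davies, McCarty and Pilipczuk. We deduce it from the bound $R^{5/4+o(1)}$ for the area of a subset of a disc of radius $R$ with no prime distances. We also obtain power bounds when the forbidden distances are the values of a polynomial.
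\end{abstract}

\maketitle

\section{Introduction}

Let $\cS$ be a set of positive integers. A subset of the plane \textit{avoids} $\cS$ if no distance between two of its points belongs to $\cS$. If $\cS$ is infinite, the plane is not a finite union of measurable sets avoiding $\cS$ (\cite{FKW}, \cite{Bourgain}, \cite{FM}). The question is much harder without measurability. For the odd numbers it was posed by Rosenfeld in 1994 and settled by Davies (\cite{DaviesOdd}). Davies, McCarty and Pilipczuk (\cite{DMP}) then proved that every finite colouring of the plane has a monochromatic pair at a prime distance, and likewise for the values of a polynomial.

Two functions measure the strength of such statements. Let $\chi(n)$ be the least number of sets, measurable or not, which avoid $\cS\cap[1,n]$ and cover the plane. Let
\[
M(R)=\sup\{|A|:\ A\subset B(0,R)\text{ is measurable and avoids }\cS\},
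\]
where $|A|$ is the area and $B(x,r)$ is the closed disc. The theorem on prime distances says that $\chi(n)\to\infty$.

The authors of \cite{DMP} ask for better bounds on the chromatic numbers of the Cayley graphs behind their proof, and we know of no published rate of growth of $\chi(n)$ for the primes. One rate can, however, be extracted from existing work. The method of Mattila and Sj\"olin (\cite{MS}), who showed that planar sets of dimension above $3/2$ determine an interval of distances, gives $M(R)\leq R^{3/2+o(1)}$. Measurable bounds have recently been transferred to arbitrary colourings, by Davies (\cite{DaviesMeas}) in dimensions at least four and by OpenAI (\cite{OpenAI}) for the unit distance in the plane. The latter argument turns this bound on $M(R)$ into $\chi(n)\geq n^{1/2-o(1)}$. Our purpose is to go beyond the exponent $1/2$.

We call $\cS$ \textit{dense in short intervals} if for some $0<\kappa<1$,
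\begin{equation}\label{r:short}
\#\big(\cS\cap(t,t+t^{\kappa}]\big)\geq t^{\kappa-o(1)}\qquad(t\to\infty).
\end{equation}
The primes have this property by Hoheisel's theorem (\cite{Hoheisel}), and hence so do the shifted primes. Our main result is the following.

\begin{theorem}\label{t:colour}
If $\cS$ is the set of primes, or any set dense in short intervals, then $\chi(n)\geq n^{3/4-o(1)}$.
\end{theorem}

Thus every colouring of the plane with $k$ colours has a monochromatic pair at a prime distance $p\leq k^{4/3+o(1)}$. We derive this from a bound on the area.

\begin{theorem}\label{t:area}
If $\cS$ is dense in short intervals, then $M(R)\leq R^{5/4+o(1)}$.
\end{theorem}

We do not determine the true exponents. In the opposite direction, a simple periodic colouring gives:

\begin{theorem}\label{t:upper}
If $\cS$ is the set of primes, then $\chi(n)\leq16(n+1)$, and $M(R)\gg R$ for $R\geq1$.
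\end{theorem}

\textbf{Plan of the proof and its limitations.} We rescale a large avoiding set to the unit disc and count the pairs of its points whose distance is within about $1/N$ of $\cS/R$. Suitably normalized, the count is bounded below when $N$ is a small power of $R$, by (\ref{r:short}). It is small when $N=R^{3/2}$, because the set avoids $\cS$. We reach a contradiction by showing that it hardly changes when $N$ is replaced by $4N$. Comparing counts at consecutive scales in this way is familiar from the high--low method for incidences (see e.g.\ \cite{CPZ}).

We estimate the change by an $L^2$ argument in the spirit of Mattila (\cite{Mattila}). Following Guth, Iosevich, Ou and Wang (\cite{GIOW}), we discard the pairs lying in heavy strips (Section 2) and treat the rest by refined decoupling (Sections 3 and 4). Their work is the origin of the exponent $5/4$.

A new difficulty is that we need an exact distance from a finite list, which a distance set of positive measure need not contain. The heavy strips carry few of all pairs, but they might carry all the pairs at nearly prime distance. We exclude this in Section 5 by majorizing $\cS$ by the integers. For this we need Fourier estimates on strips much narrower than the width $\tau^{-1/2}$ natural for the frequency $\tau$, and Proposition \ref{p:light} provides them. All three error terms in Section 5 cease to be small at the exponent $5/4$, so our argument does not go further.

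In Section 6 we pass to arbitrary colourings, using a rigidity theorem from the preprint \cite{OpenAI}. Theorem \ref{t:area}, and Theorem \ref{t:colour} for measurable colourings, do not depend on it. Theorem \ref{t:upper} is proved in Section 7.

\textbf{Applications.} The values of a non-linear polynomial are too sparse for (\ref{r:short}). In Section 8 we combine our scheme with mean value estimates, and obtain an exponent larger than $1/2$ for each of them. For the squares the result is $\chi(n)\geq n^{4/7-o(1)}$.

\section{The heavy lines}

We fix $5/4<\alpha<2$ and a small $\eps>0$, and let $R$ be large. Implied constants may depend on $\alpha$, $\eps$ and $\cS$. We write $X\lessapprox Y$ if $X\ll R^{C\eps}Y$ with an absolute constant $C$. A quantity is \textit{negligible} if it is $O_L(R^{-L})$ for every $L$. We put $e(t)=\exp(2\pi it)$ and $\widehat\mu(\xi)=\int e(-x\cdot\xi)\,d\mu(x)$. We fix a real even Schwartz function $\varphi$ on $\R$ such that $\widehat\varphi=1$ on $[-1,1]$ and $\widehat\varphi=0$ outside $[-2,2]$. For functions on $\R$ we use the notation $\varphi_w(t)=w^{-1}\varphi(t/w)$.

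In Sections 2--4, $\mu=f\,dx$ is a probability measure on $B(0,1)$ such that
\begin{equation}\label{r:frost}
\mu(B(x,r))\leq4r^\alpha\quad\text{for all }x,r,\qquad 0\leq f\leq R^{2-\alpha}.
\end{equation}
Let $\Delta(N)=\min(N,R)^{2-\alpha}$. For $N\geq1$ and a fixed Schwartz function $G$ on $\R^2$,
\begin{equation}\label{r:energy}
\big\|\mu*N^2|G(N\cdot)|\big\|_\infty\ll\Delta(N),\qquad
\int_{|\xi|\leq N}|\widehat\mu(\xi)|^2d\xi\ll\Delta(N).
\end{equation}
The first bound follows from (\ref{r:frost}), and the second from the first by Plancherel's theorem.

An oriented line is a pair $\ell=(\theta,b)\in(\R/2\pi\Z)\times\R$, and $d\ell=d\theta\,db$. We always write $\omega=(\cos\theta,\sin\theta)$ and $\omega^\perp=(-\sin\theta,\cos\theta)$. The line has direction $\omega$ and equation $x\cdot\omega^\perp=b$. For $0<\delta<1$ let
\[
\ell(w)=\{x:|x\cdot\omega^\perp-b|\leq w\},\qquad
h_\delta(\ell)=\sup_{w\geq\delta}\frac{\mu(\ell(w))}{w}.
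\]
We think of $\ell$ as heavy if $h_\delta(\ell)$ is large, and as light otherwise. If both coordinates of $\ell$ and $\ell'$ differ by at most $\delta$, then $\ell'(w)\cap B(0,1)\subset\ell(w+2\delta)$. For such lines we therefore have
\begin{equation}\label{r:stable}
h_\delta(\ell')\leq3h_\delta(\ell),\qquad\text{and always}\qquad h_\delta\leq h_{\delta/2}\leq2h_\delta.
\end{equation}

Fix a smooth $\eta:\R\to[0,1]$ supported in $[1/16,3]$ and equal to $1$ on $[1/8,2]$. Fix also a smooth $\psi\geq0$ of integral $1$ supported in $[-1,1]^2$. The letter $\cB$ will denote a measurable set of lines with $|b|\leq2$. Let $\ell_{xy}$ be the line oriented from $x$ to $y$. We define a cut-off function and a positive measure on $[1/16,2]$ by
\begin{align*}
\Gamma_{\cB,\delta}(\ell')&=\delta^{-2}\int_{\cB}\psi\Big(\frac{\ell'-\ell}{\delta}\Big)d\ell,\\
\int F\,d\nu_{\cB,\delta}&=\iint F(|x-y|)\,\eta(|x-y|)\,\Gamma_{\cB,\delta}(\ell_{xy})\,d\mu(x)\,d\mu(y).
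\end{align*}
If $\cB$ consists of all lines with $|b|\leq2$, then $\Gamma_{\cB,\delta}(\ell_{xy})=1$ on the unit disc, and we denote the measure by $\nu$. Clearly $\nu_{\cB,\delta}\leq\nu$, and (\ref{r:frost}) gives $\nu(\R)\geq1/2$.

We first show that few pairs lie on heavy lines. In \cite{GIOW} this role is played by Orponen's radial projection theorem (\cite{Orponen}). An elementary case of the higher integrability of orthogonal projections (cf.\ \cite{DOV}) is enough for us.

\begin{lemma}\label{l:heavy}
If $h_\delta\geq H$ on $\cB$, then $\nu_{\cB,\delta}(\R)\ll H^{-1/5}$.
\end{lemma}

\begin{proof}
Let $g(\theta,\cdot)$ be the density of the image of $\mu$ under $x\mapsto x\cdot\omega^\perp$. With convolutions in the variable $b$, write
\[
g=g*\varphi+\sum_{k\geq1}g*(\varphi_{2^{-k}}-\varphi_{2^{1-k}})=\sum_{k\geq0}g_k.
\]
Then $\|g_k\|_\infty\ll2^k$ and $\|g_0\|_2\ll1$. For $k\geq1$, Plancherel's theorem, polar coordinates and (\ref{r:energy}) give
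\[
\|g_k\|_2^2\ll2^{-k}\int_{|\xi|\leq2^{k+1}}|\widehat\mu|^2\ll2^{k(1-\alpha)}.
\]
Hence $\int|g_k|^{11/5}d\ell\ll2^{k(6/5-\alpha)}$, and so $\|g\|_{11/5}\ll1$. By the Hardy--Littlewood maximal theorem in the variable $b$, also $\|h_\delta\|_{11/5}\ll1$.

If $x,y\in B(0,1)$ and $\psi((\ell_{xy}-\ell)/\delta)\neq0$, then $x,y\in\ell(2\delta)$. Therefore
\[
\nu_{\cB,\delta}(\R)\ll\delta^{-2}\int_{\cB}\mu(\ell(2\delta))^2d\ell\ll\int_{\cB}h_\delta^2\,d\ell\leq H^{-1/5}\int h_\delta^{11/5}d\ell.\qedhere
\]
\end{proof}

The next estimate is essentially that of \cite{MS}. We use it only at the finest scale.

\begin{lemma}\label{l:holder}
The measure $\nu$ has the density
\begin{equation}\label{r:rho}
\rho(t)=t\eta(t)\int_0^{2\pi}\!\!\int f(x)f(x+t\omega)\,dx\,d\theta,
\end{equation}
and $|\rho(t)-\rho(t')|\ll R^{2-\alpha}|t-t'|^{1/2}$ for all real $t,t'$.
\end{lemma}

\begin{proof}
Polar coordinates give (\ref{r:rho}), and then
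\[
\rho(t)=2\pi\int|\widehat f(\xi)|^2\,t\eta(t)J_0(2\pi t|\xi|)\,d\xi.
\]
The Bessel function $J_0(z)$ and its derivative are $O((1+z)^{-1/2})$ for $z\geq0$. So the function $t\mapsto t\eta(t)J_0(2\pi t|\xi|)$ is $O((1+|\xi|)^{-1/2})$ and has derivative $O((1+|\xi|)^{1/2})$. Its increments are thus $O(|t-t'|^{1/2})$, uniformly in $\xi$. Finally $\|f\|_2^2\leq R^{2-\alpha}$.
\end{proof}

\section{The light lines}

We begin by recalling the refined decoupling inequality. Let $\tau\geq1$, $v\geq1/\tau$ and $K=\tau v$. Divide the circle of directions into $\lceil2\pi K\rceil$ equal arcs $I$, with midpoints $\omega_I$. For each $I$, tile the plane by a grid of rectangles $P$ with sides $Kv/16$ in the direction $\omega_I$ and $v/16$ in the direction $\omega_I^\perp$. All of them have the same area $|P|\asymp\tau v^3$. We write $x_P$ for the centre of $P$, and $rP$ for the dilate of $P$ about $x_P$.

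Fix a Schwartz function $\phi$ on $\R^2$ whose Fourier transform is $1$ on $[-1/4,1/4]^2$ and is supported in $[-1/2,1/2]^2$. The \textit{wave packet} of $P$ is
\[
\phi_P(x)=e\big(\tau\omega_I\cdot(x-x_P)\big)\,\phi(L_Px),
\]
where $L_P$ is the natural affine map of $P$ onto $[-1/2,1/2]^2$. Its spectrum lies in a rectangle of size $O(\tau/K)\times O(\tau/K^2)$ tangent to the circle $|\xi|=\tau$ at $\tau\omega_I$.

\begin{proposition}\label{p:dec}
(Guth, Iosevich, Ou, Wang; Du, Zhang). Let $\cW$ be a finite family of these rectangles, let $|c_P|\leq1$ and $m\geq1$. If every point of a measurable set $Y$ lies in at most $m$ of the rectangles $K^\eps P$, $P\in\cW$, then
\[
\int_Y\Big|\sum_{P\in\cW}c_P\phi_P\Big|^6dx\ll K^\eps m^2\,\#\cW\,|P|.
\]
\end{proposition}

\begin{proof}
This is \cite{GIOW}, Theorem 4.2, with $d=2$ and $p=6$, after rescaling and summing over a covering of the plane by discs of radius $Kv$. It rests on the decoupling theorem of Bourgain and Demeter (\cite{BD}).
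\end{proof}

We need a weighted consequence. Estimates of this type appear in \cite{GIOW} and \cite{CIW}.

\begin{lemma}\label{l:weight}
Let $\tau\leq R^2$, $1/\tau\leq v\leq\tau^{-1/2}$, $\#\cW\leq R^{10}$ and $B\geq R^{-2}$. Suppose that $\mu(2R^\eps P)\leq B$ for all $P\in\cW$. Then every $u=\sum_{P\in\cW}c_P\phi_P$ satisfies
\[
\Big(\int|u|\,d\mu\Big)^2\lessapprox\Delta(\tau)^{1/3}B^{2/3}|P|^{1/3}\sum_{P\in\cW}|c_P|^2.
\]
\end{lemma}

\begin{proof}
The coefficients smaller than $R^{-100}\max|c_P|$ can be estimated trivially, and the others fall into $O(\log R)$ dyadic classes. So we may assume $1/2\leq|c_P|\leq1$. Let $W=\#\cW$.

The spectrum of $u$ lies in a disc of radius $O(\tau)$ about the origin. Hence $u=u*\tau^2G(\tau\cdot)$ for a fixed even Schwartz function $G$, and
\[
\int|u|\,d\mu\leq\int|u|\,d\widetilde\mu,\qquad\widetilde\mu=\mu*\tau^2|G(\tau\cdot)|.
\]
The measure $\widetilde\mu$ has mass $O(1)$, and density $O(\Delta(\tau))$ by (\ref{r:energy}). As $v\geq1/\tau$, we also have $\widetilde\mu(R^\eps P)\ll B$ for $P\in\cW$.

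For $m=1,2,4,\dots$ let $Y_m$ be the set of points which lie in at least $m$ and fewer than $2m$ of the rectangles $R^\eps P$. Outside these $O(\log R)$ sets $u$ is negligible. We have $\widetilde\mu(Y_m)\ll\min(1,WB/m)$, and thus $\widetilde\mu(Y_m)^{5/6}\ll(WB/m)^{1/3}$. Since $K\leq R$, H\"older's inequality and Proposition \ref{p:dec} give
\[
\int_{Y_m}|u|\,d\widetilde\mu\lessapprox\big(\Delta(\tau)m^2W|P|\big)^{1/6}\Big(\frac{WB}{m}\Big)^{1/3}
=\Delta(\tau)^{1/6}B^{1/3}|P|^{1/6}W^{1/2}.
\]
We sum over $m$ and square.
\end{proof}

We now define the exponential sum of $\mu$ along a strip,
\[
S_w(\ell,\tau)=\int\varphi_w(x\cdot\omega^\perp-b)\,e(-\tau x\cdot\omega)\,d\mu(x).
\]
Note that $S_w(\ell,-\tau)=\overline{S_w(\ell,\tau)}$. In the following estimate the width $w$ may be much smaller than $\tau^{-1/2}$.

\begin{proposition}\label{p:light}
Let $1\leq\tau\leq R^2$, $1/\tau\leq w\leq\tau^{-1/2}$ and $H\geq1$. Let $\cL$ be the set of lines with $|b|\leq3$ and $h_w(\ell)\leq H$. Then
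\[
\int_{\cL}|S_w(\ell,\tau)|^2d\ell\lessapprox H^{2/3}\Big(\frac{\Delta(\tau)}{\tau^2w}\Big)^{1/3}.
\]
\end{proposition}

\begin{proof}
Let $v$ run over the numbers $w,2w,4w,\dots$ not exceeding $\tau^{-1/2}$, and let $v_0$ be the largest. Then
\[
\varphi_w=\varphi_{v_0}+\sum_{v<v_0}(\varphi_v-\varphi_{2v}).
\]
Each of these $O(\log R)$ terms has the form $k_v$, where $k$ is one of two fixed real Schwartz functions. The transform $\widehat k$ is supported in $[-2,2]$, and it vanishes on $[-1/2,1/2]$ if $v<v_0$. By duality it is enough to show that
\begin{equation}\label{r:dual}
\Big(\int|u|\,d\mu\Big)^2\lessapprox H^{2/3}\Big(\frac{\Delta(\tau)}{\tau^2v}\Big)^{1/3}
\end{equation}
whenever $g$ is supported on $\cL$, $\|g\|_2=1$, and
\[
u(x)=\Theta(x)\int g(\ell)\,k_v(x\cdot\omega^\perp-b)\,e(\tau x\cdot\omega)\,d\ell.
\]
Here $\Theta$ is a fixed Schwartz function with spectrum in $B(0,1)$ and with $\Theta\geq1$ on $B(0,1)$.

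Let $K=\tau v$, so that $K\geq1$ and $Kv\leq1$. Let $g_I$ be the part of $g$ with direction in the arc $I$, and $u_I$ the corresponding part of $u$. If $\widehat g$ is the Fourier transform in $b$, then
\begin{equation}\label{r:uI}
u_I(x)=\Theta(x)\int_I\int\widehat g(\theta,z)\,\widehat k(vz)\,e\big(x\cdot(\tau\omega+z\omega^\perp)\big)\,dz\,d\theta.
\end{equation}
Hence every $\xi$ in the spectrum of $u_I$ satisfies
\begin{equation}\label{r:spec}
|\xi\cdot\omega_I-\tau|\leq4/(Kv),\qquad|\xi\cdot\omega_I^\perp|\leq4/v.
\end{equation}

We claim that
\begin{equation}\label{r:L2}
\|u_I\|_2^2\ll v\|g_I\|_2^2.
\end{equation}
If $v=v_0$, the Cauchy--Schwarz inequality in $\theta$ gives $\|u_I\|_2^2\ll K^{-1}\|g_I\|_2^2$, and $K^{-1}\leq4v_0$. If $v<v_0$, we note that the map $(\theta,z)\mapsto\tau\omega+z\omega^\perp$ is injective for each sign of $z$. Its Jacobian is $|z|$, which is at least $1/(2v)$ on the support of the integrand in (\ref{r:uI}). In this case (\ref{r:L2}) follows from Plancherel's theorem.

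By (\ref{r:spec}) and the sampling theorem, $u_I=\sum_Pc_P\phi_P$, where $P$ runs over the grid of $I$, $c_P=u_I(x_P)$, and $|P|\sum_P|c_P|^2=\|u_I\|_2^2$. Summing over all the arcs, we get
\begin{equation}\label{r:coef}
\sum_P|c_P|^2\ll v/|P|.
\end{equation}

Let $\cW$ consist of the rectangles such that $|x_P|\leq R^\eps$ and $x_P\in\ell(R^\eps v)$ for some $\ell\in\cL$ whose direction lies in the arc of $P$. By the rapid decay of $\Theta$ and $k$, the sum of $|c_P|$ over all the other rectangles is negligible. We have $\#\cW\leq R^{10}$. For $P\in\cW$, the angle between $\omega_I$ and its line $\ell$ is at most $1/K$, so $2R^\eps P\subset\ell(2R^\eps v)$. As $v\geq w$, Lemma \ref{l:weight} applies with $B=2HR^\eps v$. Together with (\ref{r:coef}) it gives
\[
\Big(\int|u|\,d\mu\Big)^2\lessapprox\Delta(\tau)^{1/3}(Hv)^{2/3}(\tau v^3)^{-2/3}\,v,
\]
which is (\ref{r:dual}).
\end{proof}

\section{Estimating the distance measures}

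In this section $R^{-4/5}\leq\delta\leq R^{-2\eps}$ and $w=\delta R^{-\eps}/2$. We first bound the Fourier transform of $\nu_{\cB,\delta}$ in terms of the sums $S_w$.

\begin{lemma}\label{l:local}
Let $\cB^+$ be a measurable set of lines which contains $(\theta,b+z)$ whenever $(\theta,b)\in\cB$ and $|z|\leq\delta R^\eps$. Then for $|\tau|\leq8\delta^{-2}$,
\[
|\widehat{\nu_{\cB,\delta}}(\tau)|\lessapprox\int_{|\zeta|\leq R^\eps}\int_{\cB^+}|S_w(\ell,\tau+\zeta)|^2\,d\ell\,d\zeta+R^{-10}.
\]
\end{lemma}

\begin{proof}
By definition $\widehat{\nu_{\cB,\delta}}(\tau)=\int_{\cB}Q(\ell)\,d\ell$, where
\[
Q(\ell)=\delta^{-2}\iint e(-\tau|x-y|)\,\eta(|x-y|)\,\psi\Big(\frac{\ell_{xy}-\ell}{\delta}\Big)d\mu(x)\,d\mu(y).
\]
We may insert smooth cut-offs in $x$ and $y$, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Fix $\ell=(\theta,b)\in\cB$ and use the coordinates
\[
x=s\omega+(b+\delta t)\omega^\perp,\qquad y=s'\omega+(b+\delta t')\omega^\perp.
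\]
On the support of the integrand $|s|,|s'|\leq2$, $|t|,|t'|\leq3$ and $s'-s\geq1/32$. There, with $\vartheta=\arctan\big(\delta(t'-t)/(s'-s)\big)$,
\begin{align*}
\ell_{xy}-\ell&=\big(\vartheta,\ (b+\delta t)\cos\vartheta-s\sin\vartheta-b\big),\\
|x-y|&=s'-s+\frac{\delta^2(t'-t)^2}{|x-y|+s'-s}.
\end{align*}
So $(\ell_{xy}-\ell)/\delta$ and $\tau(|x-y|-s'+s)$ have bounded derivatives of every order in $(s,t,s',t')$.

Fix a real Schwartz function $\sigma$ with spectrum in $[-1,1]$ and with $\sigma\geq1$ on $[-3,3]$. The integrand can now be written as
\[
e(\tau s)\,e(-\tau s')\,\sigma(t)\,\sigma(t')\,\Psi(s,t,s',t'),
\]
where $\Psi$ has bounded support and bounded derivatives of every order, uniformly in $\ell,\delta,\tau$. We separate $x$ from $y$ by Fourier inversion of $\Psi$. Up to conjugation and signs of the variables, both resulting factors have the form
\[
U(\zeta,\zeta')=\delta^{-1}\int\sigma(t)\,e(\zeta't)\,e\big(-(\tau+\zeta)s\big)\,d\mu(x).
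\]
Since $|U|\ll R$ and $\widehat\Psi$ decays rapidly,
\[
|Q(\ell)|\ll\iint_{|\zeta|,|\zeta'|\leq R^\eps}|U(\zeta,\zeta')|^2d\zeta\,d\zeta'+R^{-10}.
\]

For $|\zeta'|\leq R^\eps$, the function $z\mapsto\sigma(z/\delta)e(\zeta'z/\delta)$ has spectrum in $[-1/w,1/w]$. It is therefore equal to its convolution with $\varphi_w$, and so
\[
U(\zeta,\zeta')=\int\sigma(t)\,e(\zeta't)\,S_w\big((\theta,b+\delta t),\tau+\zeta\big)\,dt.
\]
The range $|t|>R^\eps$ is negligible. We apply the Cauchy--Schwarz inequality in $t$ and integrate over $\ell\in\cB$.
\end{proof}

\begin{proposition}\label{p:fourier}
(i) For every $\cB$,
\[
\int_{\delta^{-2}\leq|\tau|\leq8\delta^{-2}}|\widehat{\nu_{\cB,\delta}}(\tau)|\,d\tau\lessapprox\delta\,\Delta(\delta^{-2}).
\]

(ii) If $H\geq1$ and $h_\delta\leq9H$ on $\cB$, then for $R^{2\eps}/\delta\leq|\tau|\leq8\delta^{-2}$,
\[
|\widehat{\nu_{\cB,\delta}}(\tau)|\lessapprox H^{2/3}\Big(\frac{\Delta(|\tau|)}{\tau^2\delta}\Big)^{1/3}.
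\]
\end{proposition}

\begin{proof}
(i) We use Lemma \ref{l:local} with $\cB^+$ the set of all lines. By Plancherel's theorem in $b$,
\begin{equation}\label{r:planch}
\int|S_w(\ell,\tau)|^2d\ell=\iint|\widehat\mu(\tau\omega+z\omega^\perp)|^2\,|\widehat\varphi(wz)|^2\,dz\,d\theta.
\end{equation}
Integrate this over $\delta^{-2}/2\leq|\tau|\leq9\delta^{-2}$, and for fixed $\theta$ put $\xi=\tau\omega+z\omega^\perp$. Then $|\xi|\asymp\delta^{-2}$. For a given such $\xi$, the set of $\theta$ with $|\xi\cdot\omega^\perp|\leq2/w$ has measure $O(\delta^2/w)=O(\delta R^\eps)$. The claim follows from (\ref{r:energy}).

(ii) If $(\theta,b)\in\cB$ and $|z|\leq\delta R^\eps$, then
\[
h_w(\theta,b+z)\leq(1+\delta R^\eps/w)\,h_\delta(\theta,b)\leq27R^{2\eps}H.
\]
So we may take for $\cB^+$ the set of lines with $|b|\leq3$ and $h_w\leq27R^{2\eps}H$. For $|\zeta|\leq R^\eps$, the number $\tau'=|\tau+\zeta|$ satisfies $\tau'\asymp|\tau|$, $\tau'\leq R^2$ and $1/\tau'\leq w\leq\tau'^{-1/2}$. We now combine Lemma \ref{l:local} with Proposition \ref{p:light}.
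\end{proof}

\section{Proof of Theorem \ref{t:area}}

Suppose that $M(r)/r^\alpha$ is unbounded for some $5/4<\alpha<2$. Since $M(r)\leq\pi r^2$, there are arbitrarily large $R$ such that
\[
M(R)\geq2R^\alpha,\qquad M(r)/r^\alpha\leq2M(R)/R^\alpha\quad\text{for }0<r\leq R.
\]
Take a measurable $A\subset B(0,R)$ which avoids $\cS$ and has $|A|\geq M(R)/2$. Let $\mu$ be the normalized area measure on $R^{-1}A$. Then (\ref{r:frost}) holds, and by (\ref{r:rho}) the density $\rho$ vanishes on $\cS/R$.

We next put weights on the forbidden distances. Divide $(R/32,3R]$ into intervals $J$, open on the left, with lengths between $(3R)^\kappa$ and $2(3R)^\kappa$. By (\ref{r:short}), each contains at least $R^{\kappa-\eps}$ elements of $\cS$. For each $J$ spread the mass $|J|/R$ evenly over the points $n/R$ with $n\in\cS\cap J$, and let $\lambda$ be the resulting measure. It has mass $O(1)$, is supported on $\Z/R$, and has atoms of size $O(R^{\eps-1})$. Its Fourier transform has period $R$, so Parseval's identity gives
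\begin{equation}\label{r:lambda}
\int_{|\tau|\leq8N}|\widehat\lambda(\tau)|^2d\tau\lessapprox1+N/R.
\end{equation}

We choose the constants
\begin{gather*}
\gamma=\alpha-5/4,\qquad\beta=(1-\kappa)/2,\qquad H=R^{\beta\gamma/2},\\
\delta_j=2^{-j},\qquad N_j=4^j\qquad(j_0\leq j\leq j_1),
\end{gather*}
where $N_{j_0}\asymp R^\beta$ and $N_{j_1}\asymp R^{3/2}$. If $\eps$ is small enough, all the $\delta_j$ lie in the range of Section 4. We put $T_j=\lambda*\varphi_{1/N_j}$.

The measure $\lambda$ and Lebesgue measure give the same mass to each interval $J/R$, and these intervals have length $O(R^{-2\beta})$. Hence $T_{j_0}$ differs from $1_{[1/32,3]}*\varphi_{1/N_{j_0}}$ by $O(R^{-2\beta}N_{j_0})$, and
\begin{equation}\label{r:first}
T_{j_0}=1+o(1)\quad\text{uniformly on }[1/16,2].
\end{equation}
At the other end, as $\rho$ vanishes on the support of $\lambda$, Lemma \ref{l:holder} gives
\begin{equation}\label{r:last}
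\int|T_{j_1}|\,d\nu\leq\iint|\varphi_{1/N_{j_1}}(z)|\,\rho(t+z)\,dz\,d\lambda(t)\ll R^{2-\alpha}N_{j_1}^{-1/2}\ll R^{-\gamma}.
\end{equation}

Now let $\cL_j$ be the set of lines with $|b|\leq2$ and $h_{\delta_j}\leq H$, and define
\[
\Gamma_j=\Gamma_{\cL_j,\delta_j},\qquad\nu_j=\nu_{\cL_j,\delta_j},\qquad Z_j=\int T_j\,d\nu_j.
\]
By Lemma \ref{l:heavy}, $\nu_{j_0}(\R)\geq1/2-o(1)$. So (\ref{r:first}) and (\ref{r:last}) imply
\begin{equation}\label{r:ends}
Z_{j_0}\geq1/2-o(1),\qquad Z_{j_1}=o(1).
\end{equation}
For $j_0\leq j<j_1$ we write $N=N_j$, $\delta=\delta_j$ and $Z_{j+1}-Z_j=E_1+E_2$, where
\[
E_1=\int(T_{j+1}-T_j)\,d\nu_j,\qquad E_2=\int T_{j+1}\,d(\nu_{j+1}-\nu_j).
\]

(i) \textit{The change of precision.} The spectrum of $T_{j+1}-T_j$ lies in $N\leq|\tau|\leq8N$. Multiplying the two bounds of Proposition \ref{p:fourier}, we get
\[
\int_{N\leq|\tau|\leq8N}|\widehat{\nu_j}|^2d\tau\lessapprox H^{2/3}\Big(\frac{\Delta(N)}{N^{3/2}}\Big)^{1/3}\frac{\Delta(N)}{N^{1/2}}=H^{2/3}\frac{\Delta(N)^{4/3}}{N}.
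\]
By (\ref{r:lambda}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{r:E1}
|E_1|^2\lessapprox H^{2/3}\frac{\Delta(N)^{4/3}}{\min(N,R)}=H^{2/3}\min(N,R)^{-4\gamma/3}\ll R^{-\beta\gamma}.
\end{equation}

(ii) \textit{The change of cut-off.} Let $\ell$ be a line with $|b|\leq1$. By (\ref{r:stable}), $\Gamma_j(\ell)$ and $\Gamma_{j+1}(\ell)$ are both $1$ if $h_\delta(\ell)\leq H/6$, and both $0$ if $h_\delta(\ell)>3H$. In the remaining case (\ref{r:stable}) gives $\Gamma_{\cB,\delta}(\ell)=1$, where
\[
\cB=\{\ell:\ |b|\leq2,\ H/18\leq h_\delta(\ell)\leq9H\}.
\]
It follows that $|\nu_{j+1}-\nu_j|\leq\nu_{\cB,\delta}$. The lines in $\cB$ are heavy enough for Lemma \ref{l:heavy} and light enough for Proposition \ref{p:fourier}(ii).

Let $F(t)=(\sin\pi t/\pi t)^2$ and $\Phi(t)=F(t)+F(t+1/2)$. Then $\Phi(t)\gg(1+t^2)^{-1}\gg|\varphi(t)|$, and $\widehat\Phi$ is bounded and supported in $[-1,1]$. We majorize $\lambda$ by a multiple of the counting measure on $\Z/R$. Poisson summation then gives
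\[
|T_{j+1}(t)|\lessapprox\frac1R\sum_{n\in\Z}\Phi_{1/(4N)}\Big(t-\frac nR\Big)=\sum_{|l|\leq4N/R}\widehat\Phi\Big(\frac{lR}{4N}\Big)e(lRt).
\]
We integrate this against $\nu_{\cB,\delta}$. For $l=0$ we use Lemma \ref{l:heavy}. For $l\neq0$ we have $R^{2\eps}/\delta\leq R\leq|lR|\leq4\delta^{-2}$, so Proposition \ref{p:fourier}(ii) applies. Thus
\begin{align*}
|E_2|&\lessapprox H^{-1/5}+H^{2/3}\sum_{1\leq l\leq4N/R}\Big(\frac{R^{2-\alpha}N^{1/2}}{l^2R^2}\Big)^{1/3}\\
&\ll H^{-1/5}+H^{2/3}\big(N^{3/2}R^{-1-\alpha}\big)^{1/3}.
\end{align*}
Since $N\ll R^{3/2}$ and $\beta<1/2$, this gives
\begin{equation}\label{r:E2}
|E_2|\lessapprox R^{-\beta\gamma/10}+R^{\beta\gamma/3-\gamma/3}\ll R^{-\beta\gamma/10}.
\end{equation}

There are $O(\log R)$ values of $j$. If $\eps$ is small enough in terms of $\beta\gamma$, then (\ref{r:E1}) and (\ref{r:E2}) show that $Z_{j_1}-Z_{j_0}=o(1)$. This contradicts (\ref{r:ends}). Hence $M(R)\ll R^\alpha$ for every $\alpha>5/4$, as claimed.

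\section{Proof of Theorem \ref{t:colour}}

Identify the plane with $\mathbb C$. Let $E$ be the additive group of algebraic numbers with the discrete topology, and let $U=\{u\in E:|u|=1\}$. The group $U$ acts by multiplication on $E$, and hence on the compact dual group $\widehat E$. Let $\mathcal C\subset\widehat E$ be the set of characters $x\mapsto e(x\cdot\xi)$ with $\xi\in\R^2$. It is $\sigma$-compact.

\begin{proposition}\label{p:rigid}
(OpenAI). If a $U$-invariant Borel probability measure on $\widehat E$ gives mass zero to $\mathcal C$, then it is the Haar measure.
\end{proposition}

\begin{proof}
This is the rigidity theorem for wild character laws in \cite{OpenAI}.
\end{proof}

The deduction below follows the transfer argument of \cite{OpenAI} for the unit distance (see also \cite{LiSu} for a density version). We give it in full because we forbid several distances.

\begin{proposition}\label{p:transfer}
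For every set $\cS$ of positive integers, $\chi(n)\,M(n/2)\geq\pi n^2/4$.
\end{proposition}

\begin{proof}
Let $k=\chi(n)$ and $\cS_n=\cS\cap[1,n]$. Let $\Omega\subset\{1,\dots,k\}^E$ be the non-empty compact space of colourings of $E$ whose classes avoid $\cS_n$. The countable solvable group $E\rtimes U$ acts on $\Omega$, and so preserves a probability measure. For some colour, the event that $0$ has this colour has probability at least $1/k$. Let $g$ be its indicator function. If $V_x$ denotes translation by $x\in E$ on $L^2(\Omega)$, then $\langle V_xg,g\rangle=0$ whenever $|x|\in\cS_n$.

Let $\mathcal H$ be the closed subspace of those $q\in L^2(\Omega)$ for which $V_xq\to q$ as $|x|\to0$. It is invariant under $E\rtimes U$ and contains the constants. Write $g=F+q$ with $F\in\mathcal H$ and $q\perp\mathcal H$. Then $\mathbb EF\geq1/k$. Truncating the real part of $F$ to $[0,1]$ gives an element of $\mathcal H$ at least as close to $g$, so $0\leq F\leq1$.

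As $g$ is fixed by $U$, so is $q$, and the spectral measure of $q$ on $\widehat E$ is $U$-invariant. By dominated convergence, the spectral projection of $q$ to $\mathcal C$ belongs to $\mathcal H$. It is thus orthogonal to $q$, and hence zero. By Proposition \ref{p:rigid}, the spectral measure of $q$ is a multiple of the Haar measure. So $\langle V_xq,q\rangle=0$ for $x\neq0$, and consequently $\langle V_xF,F\rangle=0$ whenever $x\in E$ and $|x|\in\cS_n$.

The map $x\mapsto V_xF$ is uniformly continuous in the Euclidean metric, and extends to a continuous map $x\mapsto F_x$ from $\R^2$ to $L^2(\Omega)$. Since $U$ is dense in the unit circle,
\[
0\leq F_x\leq1,\qquad\mathbb EF_x\geq1/k,\qquad\mathbb E(F_xF_y)=0\quad\text{if }|x-y|\in\cS_n.
\]
Choose a version of $F_x$ which is jointly measurable on $B(0,n/2)\times\Omega$. By Fubini's theorem, at some point of $\Omega$ the set $A=\{x\in B(0,n/2):F_x>0\}$ has $|A|\geq\pi n^2/(4k)$ and
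\[
\int_0^{2\pi}|A\cap(A+p\omega)|\,d\theta=0\qquad\text{for all }p\in\cS_n.
\]
The integrand is continuous in $\theta$, so it vanishes identically. Hence no two density points of $A$ are at a distance in $\cS_n$. The set of density points has area $|A|$ and diameter at most $n$, so it avoids $\cS$. Therefore $|A|\leq M(n/2)$.
\end{proof}

Theorem \ref{t:colour} follows from Proposition \ref{p:transfer} and Theorem \ref{t:area}.

\section{The upper bound}

We now prove Theorem \ref{t:upper}. Give the square $[i/2,(i+1)/2)\times[j/2,(j+1)/2)$ the colour
\[
(i\bmod8,\ j\bmod(2n+2)).
\]
This uses $16(n+1)$ colours. Two points of the same colour in different rows are more than $n$ apart. Two points of the same colour in one row differ by $(4l,0)+z$ with $l\in\Z$ and $|z|<1$. If their distance is an integer, it is therefore $4|l|$, which is not a prime. This proves the bound on $\chi(n)$. The squares with $j=0$ and $8\mid i$ avoid all the primes, and they cover an area $\gg R$ of $B(0,R)$.

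\section{Application: polynomial distances}

Let $Q$ be a polynomial with integer coefficients, of degree $k\geq2$ and with a positive leading coefficient. Let $s=\min(2^k,k(k+1))$, which is an even number and at least $4$. We use two known estimates. The first is
\begin{equation}\label{r:hua}
\int_0^1\Big|\sum_{i\leq X}e(tQ(i))\Big|^sdt\ll X^{s-k+\eps}.
\end{equation}
For $s=2^k$ this is Hua's lemma (\cite{Hua}). For $s=k(k+1)$ it follows from the main conjecture in Vinogradov's mean value theorem (\cite{BDG}, \cite{Wooley}). The second is Wolff's theorem (\cite{Wolff}): if a probability measure $\mu$ on the unit disc has $\mu(B(x,r))\ll r^\alpha$ with $1\leq\alpha\leq2$, then
\begin{equation}\label{r:wolff}
\int_0^{2\pi}|\widehat\mu(r\omega)|^2d\theta\ll r^{-\alpha/2+\eps}\qquad(r\geq1).
\end{equation}

\begin{theorem}
If $\cS$ is the set of positive values of $Q$ at the positive integers, then
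\[
M(R)\leq R^{\frac{3s-2}{2s-1}+o(1)},\qquad\chi(n)\geq n^{\frac{s}{2s-1}-o(1)}.
\]
In particular, $\chi(n)\geq n^{4/7-o(1)}$ for the squares.
\end{theorem}

\begin{proof}
Let $(3s-2)/(2s-1)<\alpha<2$, so that $\alpha>5/4$. Suppose that $M(r)/r^\alpha$ is unbounded, and choose $R$ and $\mu$ as in Section 5. For each large $i$ such that $[Q(i)/R,Q(i+1)/R)$ meets $[1/32,3]$, place at $Q(i)/R$ an atom equal to the length of this interval. Let $\lambda$ be the resulting measure. Its atoms are $O(R^{-1/k})$. As $s$ is even, (\ref{r:hua}) counts the solutions of an equation, and it gives
\[
\int_{|\tau|\leq8N}|\widehat\lambda(\tau)|^sd\tau\lessapprox1+N/R.
\]
Define $N_j$ and $T_j$ as in Section 5, with $\beta=1/(2k)$. Then (\ref{r:first}) and (\ref{r:last}) hold with the same proofs.

This time we discard no lines. Let $N=N_j$. Lemma \ref{l:local}, (\ref{r:planch}) and (\ref{r:wolff}) give $|\widehat\nu(\tau)|\lessapprox N^{(1-\alpha)/2}$ for $N\leq|\tau|\leq8N$. By H\"older's inequality and Proposition \ref{p:fourier}(i),
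\[
\Big|\int(T_{j+1}-T_j)\,d\nu\Big|^s\lessapprox\Big(1+\frac NR\Big)N^{(1-\alpha)/2}\Big(\frac{\Delta(N)}{N^{1/2}}\Big)^{s-1}\ll\min(N,R)^{-c},
\]
where $c=\big((2s-1)\alpha-(3s-2)\big)/2>0$. For $N>R$ the last step uses $s\geq4$. If $\eps$ is small enough, summing over $j$ gives $\int(T_{j_1}-T_{j_0})\,d\nu=o(1)$. This contradicts (\ref{r:first}), (\ref{r:last}) and $\nu(\R)\geq1/2$. So $M(R)\ll R^\alpha$, and the bound on $\chi(n)$ follows from Proposition \ref{p:transfer}.
\end{proof}

\end{document}
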